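\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}

\def\Q{{\mathbb Q}}\def\Z{{\mathbb Z}}\def\R{{\mathbb R}}\def\C{{\mathbb C}}
\def\E{{\mathbf E}}\def\Pr{{\mathbf P}}
\def\O{{\mathscr O}}\def\cX{{\mathscr X}}\def\cY{{\mathscr Y}}
\def\cG{{\mathscr G}}
\def\fd{{\mathfrak d}}\def\fe{{\mathfrak e}}\def\ff{{\mathfrak f}}
\def\fq{{\mathfrak q}}
\def\reg{{\mathrm{reg}}}\def\dlog{{\mathrm{dlog}}}\def\ord{{\mathrm{ord}}}
\def\div{{\mathrm{div}}}\def\Spec{{\mathrm{Spec}}}
\def\ve{\varepsilon}\def\lra{\longrightarrow}\def\ot{\otimes}

\begin{document}
\title[$p$-adic regulators of $K_2$ of hypergeometric fibrations]
{$p$-adic Regulators of $K_2$ of Hypergeometric Fibrations and
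the Bloch--Kato Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Asakura \cite{A} wrote down elements in $K_2$ of the fibers of hypergeometric
fibrations, such as the curves $(x^n-1)(y^m-1)=1-t$ of Fermat type, and expressed
their Beilinson regulators by ${}_3F_2$ and ${}_4F_3$. Formulas of this kind bound
the rank of $K_2$ from below. The comparison with $L$-values rests on the opposite
assertion: once there are enough such elements, they account for the whole
integral part of $K_2$. This paper proves the $p$-adic form of that assertion for
almost all integral fibers of certain fibrations.

Let $X$ be a smooth projective curve over a number field $K$ and let $p$ be a
prime. The conjecture of Bloch and Kato \cite[5.3]{BK} predicts that the \'etale
regulator
\[
\reg_p:K_2(X)\ot\Q_p\lra H^1(K,V),\qquad V:=H^1(X_{\overline K},\Q_p(2))
\]
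is surjective. (For this $V$ the group $H^1_g$ is all of $H^1$.)

\begin{thm}\label{intro-thm}
Let $p$ be any prime. The map $\reg_p$ is surjective for all but finitely many
curves in each of the following collections.
\begin{enumerate}
\item The curves $nP(x)(y^2-1)=1$ over $\Q$, of genus $g$. Here $P$ is a fixed
monic polynomial of degree $g+1\geq2$ with distinct integer roots, and $n$ runs
over $\Z$.
\item The elliptic curves $(x^2-1)(y^2-1)=16/\ve^2$ over $\Q(\ve)$. Here $\ve$
runs over the units $\neq\pm1$ of all real quadratic fields.
\end{enumerate}
For the same curves, the regulators of the explicit symbols
\eqref{symb1}, \eqref{symb2} form a basis of the image of the integral part
$K_2(X)_\Z\ot\Q_p$, and $SK_1(X)$ has no subgroup isomorphic to $\Q_p/\Z_p$.
\end{thm}

Both cases follow from Theorem \ref{main-thm}, which applies to any hyperelliptic
fibration with the number of elements predicted by Beilinson. No modularity of
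the curves is used.

The proof has two halves. The uniform open image theorem of Cadoret and Tamagawa
\cite{CT} shows that the symbols remain independent on almost all fibers. The
longer half bounds $H^1(K,V)$ from above and supplies the non-integral elements.
For this we need that $SK_1$ of an integral model is torsion in the relevant
eigenspace (Theorem \ref{sk-thm}). This is a case of a conjecture of Bloch
\cite{B}; see also \cite{R}, and \cite{J} for its Galois-theoretic counterpart.
We know of no published proof, so we give one in
\S\S\ref{smooth-sect}--\ref{sk-sect}. It collects relations from functions whose
values have only small prime factors, as in the number field sieve. An averaging
argument in the spirit of Garland \cite{G} then shows that these relations
suffice.

The closest earlier results on $\reg_p$ over number fields come from Euler
systems. They concern CM elliptic curves \cite{BK}, \cite{Ki} and modular forms
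\cite{K2}, under a regularity or non-vanishing hypothesis. The analogous question
over $p$-adic fields is studied in \cite{A2}. Independence of explicit symbols
under the real regulator is studied in \cite{DJZ}, \cite{LJ}, and the symbols
\eqref{symb1} are among those of \cite{LJ}.

The result falls short of Beilinson's conjecture itself. We do not prove that
$\reg_p$ is injective. Hence we prove neither that $K_2(X)_\Z$ has finite rank nor
that the ratios tabulated in \cite[\S5]{A} are rational. Our finite set of
exceptions may depend on $p$, and it is not effective.

\section{Hyperelliptic Fibrations}\label{fib-sect}
For a smooth variety $X$ over a field we write $K_2(X)$ for
$H^2_{\mathscr M}(X,\Z(2))$, the kernel of the tame symbols on $K_2$ of the
function field. Suppose $X$ is a projective curve over a number field. An element
is {\it integral} if its tame symbols along the vertical curves of a regular
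proper model are roots of unity. The integral elements form $K_2(X)_\Z$.

\subsection{Definition}\label{defn}
By a {\it hyperelliptic curve} we mean a smooth projective curve of genus
$g\geq1$ with an involution $\iota$ and a rational fixed point $\infty$, such
that the quotient by $\iota$ is $\mathbb P^1$. A superscript $-$ denotes the
$(-1)$-eigenspace of $\iota$.

Let $U$ be a smooth geometrically connected affine curve over $\Q$. Let
$\pi:\cY\to U$ be a smooth proper family of hyperelliptic curves, and let
$\xi_1,\ldots,\xi_r\in K_2(\cY)$. We call these data {\it admissible} if the
following conditions hold.
\begin{itemize}
\item No non-zero vector in a stalk of $R^1\pi_*\Q$ is fixed by a subgroup of
finite index in $\pi_1(U(\C))$.
\item The $2$-forms $\dlog\,\xi_1,\ldots,\dlog\,\xi_r$ are linearly independent
over $\Q$.
\end{itemize}
The first condition holds if $\pi$ has a totally degenerate semistable fiber, as
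the hypergeometric fibrations of Fermat type do. Indeed, by the theorem of the
fixed part \cite{D}, a fixed vector would give an isotrivial factor of the
Jacobian, and such a factor cannot have toric reduction.

\subsection{Fibration of split Fermat type}\label{ex1}
Let $P=(x-a_0)\cdots(x-a_g)$ with distinct integers $a_i$. Consider the family
$nP(x)(y^2-1)=1$ over the $n$-line, with $\iota(y)=-y$. The point $x=a_0$ is
fixed by $\iota$. The fiber at $n=\infty$ is a union of lines in
$\mathbb P^1\times\mathbb P^1$, so it is totally degenerate. Put
\begin{equation}\label{symb1}
\xi_i=\left\{\frac{x-a_i}{x-a_0},\frac{y-1}{y+1}\right\},\qquad 1\leq i\leq g.
\end{equation}
\begin{lem}\label{ex1-lem}
Over an open subset of the $n$-line these data are admissible. The $\xi_i$ are
integral on the fibers with $n\in\Z$.
\end{lem}
\begin{proof}
Let $w$ be a discrete valuation of the function field of a fiber with
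$w(n)\geq0$. If $w(x)<0$ the first entry of $\xi_i$ reduces to $1$. If $w(y)<0$
the second does. Otherwise the equation forces all $x-a_j$ and $y\pm1$ to be
units. So the tame symbol at $w$ is trivial. The forms $\dlog\,\xi_i$ are
independent since $x,y$ are coordinates on the total space.
\end{proof}

\subsection{Fibration of Fermat type over real quadratic fields}\label{ex2}
Consider the family
\[
x+x^{-1}+y+y^{-1}=\ve,\qquad\text{that is,}\qquad (x+y)(1+xy)=\ve xy.
\]
The functions $x'=(y-x)/(y+x)$ and $y'=(1-xy)/(1+xy)$ identify its fibers with the
curves $(x'^2-1)(y'^2-1)=16/\ve^2$. There is a totally degenerate fiber at
$\ve=\infty$. We take a rational point at infinity as origin and $\iota=-1$. Put
\begin{equation}\label{symb2}
\xi_1=2\{x,y\},\qquad \xi_2=2\left\{\frac{x+y}{1+xy},\frac{1-x}{1+x}\right\}.
\end{equation}
\begin{lem}\label{ex2-lem}
Over an open subset of the $\ve$-line these data are admissible. The $\xi_i$ are
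integral on the fibers where $\ve$ is an algebraic unit.
\end{lem}
\begin{proof}
Let $w(\ve)=0$. If $w(x)\ne0$, then $xy$ or $x/y$ reduces to $-1$, and
$(1-x)/(1+x)$ reduces to $\pm1$. If $w(x)=0$, then $y$, $x+y$ and $1+xy$ are
units. If moreover $x$ reduces to $\pm1$, then so does $(x+y)/(1+xy)$. In each
case the tame symbols of $\xi_1,\xi_2$ are trivial. Finally
$\dlog\,\xi_2=2\ve^{-1}\dlog\,\xi_1\neq0$.
\end{proof}

\section{Functions with smooth values}\label{smooth-sect}
This section is analytic. Its output is Proposition \ref{sample-prop} and
Lemma \ref{rigid-lem}.

\subsection{Setting}
Let $K$ be totally real of degree $d$, and put $R=\O_K$. Let $F\in R[x]$ be
separable of odd degree with leading coefficient $-1$. Put
\[
A=R[x,y]/(y^2-F),\qquad \iota(y)=-y .
\]
Fix a monic $G\in\Z[x]$ divisible by $F$.

Let $M\to\infty$ be an integer, and put $\ell=\log M$, $Y=M^{1/10}$. For each $M$
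we are given an integer $W>0$ and an element $f_0\in1+WA$ of bounded degree which
is a unit modulo $G$. We assume that $W$ and all conjugates of the coefficients
of $f_0$ are at most $\ell$ in absolute value, and that each fixed positive
integer divides $W$ for large $M$. Large constants $k,B_0,B_1,B_2,B_3$ will be
chosen in this order. All estimates are uniform in the points and functions that
occur in them.

Let $I=\Z\cap(M^2,M^2+M]$ and $\tau(a)=(a-M^2)/M$. For $a\in I$, the ring
$A/(x-a)$ is an order in the CM field $L_a=K(\sqrt{F(a)})$, and it contains
$2F(a)\O_{L_a}$. We write $f(a)$ for the image of $f\in A$ in it.

We take a random element
\[
f=f_0+WG\sum_{j=0}^2(h_j+h'_jy)(x-M^2)^j,\qquad h_j,h'_j\in R,
\]
with the following law. Put $Z=Y^{k/2d}$ and
\[
z_j=Z^{-1}WG(M^2)M^j\bigl(h_j+h'_j\sqrt{F(M^2)}\bigr)\in\C^d.
\]
The probability of $f$ is proportional to $\Phi(\ell(z_0-1),\ell z_1,\ell z_2)$,
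where $\Phi\geq0$ is a fixed non-zero smooth function of compact support. The
mesh of the lattice of the $z_j$ is smaller than any given power of $1/M$ when
$k$ is large. Thus $(h_j,h'_j)$ is equidistributed modulo all the integers that
occur below.

The norm $N=N_{A/\Z[x]}(f)$ has degree at most a constant $e$, and
\begin{equation}\label{norm-eq}
N(a)=Y^k(1+O(1/\ell))\qquad\text{for real }a\in[M^2,M^2+M].
\end{equation}

\subsection{Exceptional $L$-functions}
Consider the unitary cuspidal representations of $GL_1$ and $GL_2$ over $K$ with
analytic conductor at most $M^{C_0}$, normalized to have central character trivial
on $\R_{>0}$. Here $C_0$ is large in terms of $K,F,G$. For such a representation
let $\beta$ be the maximum of $2/3$ and the real parts of the zeros of its
$L$-function with $|\mathrm{Im}\,s|\leq2M$. We use the log-free zero density
estimate, together with the polynomial bound for the number of these
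representations (\cite{BTZ}, \cite{HT}). They give
\begin{equation}\label{density}
\#\{\text{representations with }\beta\geq\sigma\}\ll M^{C_1(1-\sigma)},
\qquad 2/3\leq\sigma\leq1,
\end{equation}
where $C_1$ depends only on $K$ and $C_0$. We take $k$ so large that
$Y^{k-5}\geq M^{2C_1}$. A representation is {\it exceptional} if
$\beta>1-B_2\ell^{-1}\log\ell$. There are $O(\ell^{C_1B_2})$ of them.

Let $T\subset I$ have at most two elements. We call $a\in I$ {\it $T$-regular} if
the following hold.
\begin{enumerate}
\item[(i)] $|a-a'|>M\ell^{-B_1}$ for $a'\in T$.
\item[(ii)] No exceptional representation of $GL_2$ is induced from $L_a$.
\item[(iii)] No exceptional character has a conductor $\ff$ of norm greater than
$\ell^{B_3}$ which divides $4\bigl(WG(a)\prod_{a'\in T}(a-a')\bigr)^2$.
\end{enumerate}
If $T=\emptyset$ we simply say {\it regular}.

\begin{lem}\label{reg-lem}
Take a residue class in $I$ whose modulus is at most $9Y^2$ and prime to the
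conductors of the exceptional characters. The proportion of its elements which are
not $T$-regular is $O(\ell^{-B_1})$.
\end{lem}
\begin{proof}
The class has $\gg M^{4/5}$ elements, and (i) is clear. A cuspidal representation
is induced from at most three quadratic extensions. If $L_a=L_{a_1}$ then
$F(a)F(a_1)$ is a square. By the large sieve and Weil's bound, this holds for
$O(M^{1/2}\ell)$ values of $a$. This settles (ii).

If (iii) fails for $\ff$, then an integer $c\geq\ell^{B_3/d-3}$ determined by $\ff$
divides the value at $a$ of a monic polynomial of bounded degree $\delta$. Either
$c$ has a prime factor above $M^{1/4}$, or it has a divisor $c'$ between
$\ell^{B_3/d-3}$ and $M^{1/2}$. The polynomial has at most $\delta$ roots modulo a
prime and $O(c'^{\,1-1/(2\delta)})$ roots modulo $c'$. It remains to sum over $\ff$
and take $B_3$ large.
\end{proof}

\subsection{The weights}
Let $\Pi$ be the set of maximal ideals $v\subset A$ with $G\notin v$ such that
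$q_v:=\#(A/v)$ is a prime number, prime to the conductors of the exceptional
characters, and $s_v:=\log(q_v/Y)\in(-1,1)$. Put
$\Pi_a=\{v\in\Pi\mid x-a\in v\}$. We regard its elements as primes of $L_a$. The
involution $\iota$ acts on $\Pi_a$ and preserves $q_v$. For $\fd\subset\Pi$ put
$q_\fd=\prod_{v\in\fd}q_v$, and write $f\in\fd$ if $f\in v$ for all $v\in\fd$.

Fix a smooth even probability density $\kappa$ which is positive exactly on
$(-1,1)$. Let $\sigma^2$ be its variance and $\kappa_j$ its $j$-fold convolution.
Fourier inversion gives $\kappa_j(s)/\kappa_j(0)=1-s^2/(2\sigma^2j)+o(1/j)$ for
bounded $s$ as $j\to\infty$. So for large $k$ and $|s|,|s'|\leq1$ we have
\begin{equation}\label{clt}
\kappa_{k-2}(s+s')=c_0\,\kappa_{k-1}(s)\kappa_{k-1}(s')
\bigl(1+c_1ss'+\eta(s,s')\bigr)
\end{equation}
with constants $c_0>0$, $|c_1|\leq1/10$, and with $|\eta|\leq1/(4k)$.

Put $\mu(v)=\kappa(s_v)q_v^{-1}\log q_v$. For regular $a$ define
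\[
w_a(f)=\mathop{\mathrm{Res}}_{s=1}\zeta_{L_a}(s)
\prod_{\mathfrak P\mid WG(a)}\Bigl(1-\frac1{N\mathfrak P}\Bigr)
\sum_{(v_1,\ldots,v_k)}\ \prod_{i=1}^k\kappa(s_{v_i})\log q_{v_i}.
\]
The sum is over the $k$-tuples in $\Pi_a$ with distinct $q_{v_i}$ and
$f(a)\O_{L_a}=v_1\cdots v_k$. For other $a$ put $w_a=0$. For a set
$\fe\subset\Pi$ with $j\leq5$ elements put
\[
\omega(\fe)=\frac{k!}{(k-j)!}\,\kappa_{k-j}\Bigl(\sum_{v\in\fe}s_v\Bigr)
\prod_{v\in\fe}\kappa(s_v)\log q_v .
\]
The residue of $\zeta_{L_a}$ is $O(\ell^{2d})$. Hence for a suitable $B_0$,
\begin{equation}\label{trivial}
w_a(f)\leq\ell^{B_0}\omega(\fe)\qquad\text{if }\fe\subset\Pi_a\text{ and }f\in\fe.
\end{equation}
We take $B_1=3B_0+1$.

\begin{lem}\label{moment-lem}
Let $\fd\subset\Pi$ have at most five elements, with distinct $q_v$. Let
$a_0,\ldots,a_r\in I$ with $r\leq2$, and suppose that each $a_i$ is
$\{a_0,\ldots,a_{i-1}\}$-regular. Then
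\[
\E\Bigl[\prod_iw_{a_i}\Bigm| f\in\fd\Bigr]
=(\mathfrak S+o(1))\prod_i\omega(\fd\cap\Pi_{a_i}),
\]
where
\[
1\leq\mathfrak S\leq\prod_{i<j}\ \prod_{q\mid a_i-a_j,\ q\nmid W}(1-1/q)^{-2d}.
\]
\end{lem}
\begin{proof}
We remove the factors one at a time, starting from the last. So let $a$ be
$T$-regular, and put
\[
\Psi=\prod_{a'\in T}w_{a'},\quad \fe=\fd\cap\Pi_a,\quad j=\#\fe,\quad
m=WG(a)\,q_\fd\prod_{a'\in T}(a-a').
\]
Adding to $f$ an element of $WGq_\fd\prod_{a'}(x-a')\cdot(R+Ry)$ changes neither
$\Psi$ nor the condition $f\in\fd$. It moves $f(a)$ through a union of cosets of
$m^2\O_{L_a}$. Thus the expectation of $\Psi w_a$ is a combination of sums
\begin{equation}\label{coset}
\sum_{\alpha\equiv\alpha_0\bmod m^2}w_a(\alpha)\rho(\alpha/Z).
\end{equation}
Here $\rho$ is a slice of $\Phi$. It is supported within $O(1/\ell)$ of
$1\in\C^d$, and by (i) its derivatives of order $h$ are $O(\ell^{(2B_1+1)h})$.

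Suppose $\Psi\ne0$. Then $f(a)$ is prime to every prime $q<Y/3$ dividing $m$.
Indeed $f$ is a unit modulo $W$ and modulo $G$, and for $q\mid a-a'$ it is a unit
modulo $(q,x-a')=(q,x-a)$. Only $O(1)$ larger primes divide $m$. The probability
that $f(a)\fe^{-1}$ is not prime to them is $O(1/Y)$. So is the probability that
$f(a)$ is divisible by $vv'$ for some $v,v'\in\Pi_a$ with $q_v=q_{v'}$. By
\eqref{trivial} we may therefore assume that $\alpha_0\fe^{-1}$ is prime to $m$,
and we may drop the condition that the $q_{v_i}$ be distinct.

Now \eqref{coset} is a sum over $k-j$ primes of a smooth function of their product
in the idele class group of level $m^2\fe^{-1}$. Expand this function in Hecke
characters $\psi|\cdot|^{it}$, with $\psi$ trivial on $\R_{>0}$. The character
$\psi|\cdot|^{it}$ contributes its Fourier coefficient times $H(\psi,t)^{k-j}$,
where
\[
H(\psi,t)=\sum_{v\in\Pi_a}\mu(v)\psi(v)q_v^{-it}.
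\]
The coefficients decay faster than any power once the archimedean parameters
exceed $\ell^{2B_1+1}$. So we may discard the parameters above $M$.

If $\psi\circ\iota\neq\psi$, then $L(s,\psi)$ is the $L$-function of a cuspidal
representation of $GL_2$ induced from $L_a$. Otherwise $\psi=\chi\circ N_{L_a/K}$
and $L(s,\psi)=L(s,\chi)L(s,\chi\chi_a)$, where $\chi_a$ is the character of
$L_a/K$. In this case both conductors divide $4m^2$. By the explicit formula, each
cuspidal factor contributes $O(\ell Y^{\beta-1})$ to $H(\psi,t)$, apart from the
pole for $\psi=1$. By \eqref{density}, the sum of $(\ell Y^{\beta-1})^{k-j}$ over
the non-exceptional representations is $O(\ell^{k-C_1B_2})$.

By (ii) and (iii), the exceptional factors which occur are characters whose
conductor has norm at most $\ell^{B_3}$. If their archimedean parameters and $t$
are at most $\ell^{B_3}$, then their zeros contribute less than any power of
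$1/\ell$, by the classical zero-free region and Siegel's theorem
\cite[Ch.~5]{IK}. Otherwise the Fourier coefficient is that small. Hence, for
large $B_2$ and $B_3$, all terms except the polar one are bounded by as large a
power of $1/\ell$ as we wish, relative to $\omega(\fe)$ times the number of
$\alpha\equiv\alpha_0$ within $O(Z/\ell)$ of $Z$. This absorbs the powers of $\ell$
lost in \eqref{trivial} and in summing over the cosets.

It remains to evaluate the polar term. The weighted products of $k-j$ primes have
density $\kappa_{k-j}(s)$ at the norm $Y^{k-j}\exp(s)$. The ideals prime to $m$
have density $\mathrm{Res}\,\zeta_{L_a}\prod_{\mathfrak P\mid m}(1-1/N\mathfrak P)$.
By \eqref{norm-eq}, the polar term is therefore
\[
(1+O(1/\ell))\,\omega(\fe)\prod_{\mathfrak P\mid m,\ \mathfrak P\nmid WG(a)}
\Bigl(1-\frac1{N\mathfrak P}\Bigr)^{-1}
\sum_{\alpha\equiv\alpha_0}\rho(\alpha/Z).
\]
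The primes above $q_\fd$ contribute $1+O(1/Y)$ to the product. The lemma follows.
\end{proof}

\subsection{Sampling}
Let $c(a,v)$ be a real function of the pairs with $a$ regular and $v\in\Pi_a$,
such that
\begin{equation}\label{c-cond}
|c|\leq1,\qquad c(a,\iota v)=-c(a,v),\qquad \sum_ac(a,v)=0\ \text{ for each }v.
\end{equation}
Put $u(a)=\sum_{v\mid f(a)}c(a,v)$ when $w_a(f)>0$. Fix a regular $a_0$ and
$v_0\in\Pi_{a_0}$. Let $\Pr_0$ be the law of $f$ conditioned on $f\in v_0$ and
weighted by $w_{a_0}$.

\begin{prop}\label{sample-prop}
With $\Pr_0$-probability $1-o(1)$ there are sets $\Omega\subset\Pi$ and
$S\subset I$ with the following properties. We have $a_0\in S$. For $a\in S$ we
have $w_a(f)>0$, and the primes of $f(a)$ lie in $\Omega$. Choose $a\in S$ with
probability proportional to $w_a(f)$, and let $v_1,\ldots,v_k$ be the primes of
$f(a)$ in random order. Then, uniformly for $v\in\Omega$ and $0\leq j\leq2e$,
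\begin{enumerate}
\item[(a)] $\Pr(v_1=v)=(1+o(1))\,\mu(v)\kappa_{k-1}(s_v)/\kappa_k(0)$,
\item[(b)] $\E[\tau^j\mid v_1=v]=1/(j+1)+o(1)$,
\item[(c)] $\sum_{v'\in\Omega}\bigl|\Pr(v_2=v'\mid v_1=v)
-\mu(v')\kappa_{k-2}(s_v+s_{v'})/\kappa_{k-1}(s_v)\bigr|=o(1)$,
\item[(d)] $\E[u\mid v_1=v]=o(1)$ and $\E[\tau^ju]=o(1)$.
\end{enumerate}
\end{prop}
\begin{proof}
In the expectations below, some terms involve two different points with the same
$q_v$, or a point lying in some $\Pi_a$ without being required to. By
\eqref{trivial} their relative contribution is $O(\ell^{O(1)}/Y)$, and we ignore
them.

For $\#\fe\leq2$ and a function $\gamma$ on $I$ put
\[
J(\fe,\gamma)=\frac1M\sum_{a:\ \fe\subset\Pi_a}\gamma(a)w_a(f),\qquad
J_0(\fe)=\omega(\fe)/q_\fe .
\]
The sum runs over a residue class modulo $q_\fe$. Let $\gamma$ be bounded and
independent of $f$, with mean $\overline\gamma$ on this class. We claim that under
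$\Pr_0$, conditionally on $f\in\fe$,
\begin{equation}\label{lln}
J(\fe,\gamma)/J_0(\fe)=\overline\gamma+o(1)\quad\text{in mean square.}
\end{equation}
To see this, compute the first two moments by Lemma \ref{moment-lem} with
$\fd=\fe\cup\{v_0\}$. The tuples to which the lemma does not apply contribute
$O(\ell^{3B_0-B_1})$, by Lemma \ref{reg-lem} and \eqref{trivial}. The mean of
$\mathfrak S-1$ is $o(1)$, because every fixed prime eventually divides $W$. This
proves \eqref{lln}.

Next, $J(\emptyset,\tau^ju)$ and $J(\{v\},u)/J_0(\{v\})$ are $o(1)$ in mean square
in the same sense. In the second quantity the summand $c(a,v)$ of $u$ is handled
by \eqref{lln} and \eqref{c-cond}. For the other summands $c(a,v')$, expand the
square and add to $\fd$ the two points $v'$, one for each value of $a$. Each
condition $f\in v'$ has probability $(1+o(1))/q_{v'}$, and
$\sum_{v'\in\Pi_a}\mu(v')=O(1)$. So the errors are $o(1)$ as before. The main terms
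cancel under $v'\mapsto\iota v'$.

For $v\ni f$ define $\delta(v)$ by
\begin{multline*}
\mu(v)\delta(v)=\sum_{j\leq2e}\Bigl|J(\{v\},\tau^j)-\frac{J_0(\{v\})}{j+1}\Bigr|
+|J(\{v\},u)|\\
+\sum_{v'\ni f,\ v'\neq v}\bigl|J(\{v,v'\},1)-J_0(\{v,v'\})\bigr|.
\end{multline*}
By Lemma \ref{moment-lem}, a point $v'\notin\Pi_{a_0}$ contains $f$ with
conditional probability $(1+o(1))/q_{v'}$. Exactly $k$ points of $\Pi_{a_0}$
contain $f$. Since $\sum_{v'\in\Pi}\mu(v')/q_{v'}=O(1)$, the sum
$\sum_{v'\ni f}\mu(v')$ has bounded conditional expectation. Hence
$\E_0[\delta(v)\mid f\in v]=o(1)$. By Markov's inequality, with probability
$1-o(1)$ we have $\sum_{v\ni f}\mu(v)\delta(v)=o(1)$, and $\delta(v)=o(1)$ for the
$k$ primes of $f(a_0)$. We may also assume that the estimates for $\fe=\emptyset$
hold for $f$.

Let $\Omega$ consist of the $v\ni f$ with $\delta(v)$ below a threshold which tends
to $0$ slowly. Let $S$ consist of the $a$ with $w_a>0$ whose primes all lie in
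$\Omega$. Then $a_0\in S$, and the points $v'\ni f$ outside $\Omega$ have total
$\mu$-mass $o(1)$. Restricting the sums $J$ to $S$ removes $o(1)$ from
$J(\emptyset,1)$. For $v\in\Omega$ it removes from $J(\{v\},1)$ at most
\[
\sum_{v'\ni f,\ v'\notin\Omega}J(\{v,v'\},1)=o(\mu(v)).
\]
Now (a)--(d) follow from $\delta(v)=o(1)$ and the formula for $\omega$.
\end{proof}

Let $\Theta$ be the space of functions $t_0+\sum_zt_z\log|a-z|$ on $[M^2,M^2+M]$,
where $z$ runs over the roots of $N$ and the coefficients are real.

\begin{lem}\label{rigid-lem}
Let $f,\Omega,S$ be as in Proposition \ref{sample-prop}, with $M$ large. Let
$b:\Omega\to\R$ and $\theta\in\Theta$. Put $u'(a)=\sum_ib(v_i)+\theta(a)$ on $S$.
Let $\delta$ be the largest of the numbers $|\E[u'\mid v_1=v]|$ for $v\in\Omega$
and $|\E[\tau^ju']|$ for $j\leq e$. Then $u'=O(\delta)$ on $S$. If $\delta=0$, then
$\theta$ is a linear combination of $1$ and $\log N$.
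\end{lem}
\begin{proof}
On $S$ we have $\sum_i1=k$ and $\sum_is_{v_i}=\log N(a)-k\log Y$. So, adding to
$\theta$ a combination of $1$ and $\log N$, we may assume that $b$ is orthogonal to
$1$ and $s_v$ for the weights $\mu(v)\kappa_{k-1}(s_v)$. It suffices to show that
$Q:=\|b\|_\infty+\|\theta\|_\infty$ is $O(\delta)$.

The derivative of $\theta$ is a polynomial of degree less than $e$ divided by $N$.
By \eqref{norm-eq}, $\theta$ differs by $o(Q)$ from a polynomial in $\tau$ of degree
at most $e$. By (a) and (b), $\E[\tau^jb(v_i)]=o(Q)$. Hence
\[
\int_0^1\tau^j\theta\,d\tau=O(\delta)+o(Q)\qquad(j\leq e),
\]
and so $\|\theta\|_\infty=O(\delta)+o(Q)$. By (c), \eqref{clt} and orthogonality,
$|\E[b(v_2)\mid v_1=v]|\leq\|b\|_\infty/(3k)$. Conditioning $u'$ on $v_1=v$ now
gives
\[
|b(v)|\leq\delta+\|\theta\|_\infty+\tfrac13\|b\|_\infty .
\]
Thus $Q=O(\delta)+o(Q)$.
\end{proof}

\section{$SK_1$ of hyperelliptic curves}\label{sk-sect}
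For a regular arithmetic surface $\cX$ with function field $K(X)$, we write
$SK_1(\cX)$ for the middle homology of
\[
K_2(K(X))\overset{\partial}{\lra}\bigoplus_\Gamma k(\Gamma)^\times
\overset{\div}{\lra}\bigoplus_x\Z .
\]
Here $\Gamma$ runs over the irreducible curves and $x$ over the closed points. We
use the convention $\partial_\Gamma\{f,h\}=\pm f^{\ord_\Gamma h}/h^{\ord_\Gamma f}$.

\begin{thm}\label{sk-thm}
Let $X$ be a hyperelliptic curve over a totally real field $K$, and let $\cX$ be
its minimal regular model over $R=\O_K$. Then $(SK_1(\cX)\ot\Q)^-=0$.
\end{thm}

A linear form on this space extends to a family of homomorphisms
$\varphi_\Gamma:k(\Gamma)^\times\to\R$ with
\begin{equation}\label{recip}
\sum_\Gamma\varphi_\Gamma(\partial_\Gamma\{f,h\})=0\quad\text{for all }f,h,
\qquad \iota^*\varphi=-\varphi .
\end{equation}
We must show that such a $\varphi$ vanishes on the kernel of $\div$. We prepare two
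lemmas.

\begin{lem}\label{unit-lem}
Let $Q$ be a closed point of $X$ and $\beta$ a unit of the ring of integers of
$K(Q)$. Then $\varphi_Q(\beta)=0$.
\end{lem}
\begin{proof}
We have $\varphi_\infty=0$ by \eqref{recip}, so let $Q\neq\infty$. Write $X$ as
$y^2=F(x)$ with $F$ as in \S\ref{smooth-sect} and $x(Q)$ integral. Let
$G_0\in\Z[x]$ be the minimal polynomial of $x(Q)$, and let $G$ be the monic
polynomial $\pm G_0(G_0+1)N_{K/\Q}(F)$.

Let $e_Q$ be the idempotent of the local factor at $Q$ of $(A/G)\ot\Q$. This factor
contains $K(Q)$. For any $W$ there is $n>0$ such that $1+(\beta^n-1)e_Q$ is a unit
of $A/G$ congruent to $1$ modulo $W$. Lift it to $f_0\in1+WA$ of bounded degree.
Letting $W$ grow slowly with $M$, we are in the setting of \S\ref{smooth-sect}.

Let $f$ be as there, and let $h\in\Z[x]$ be monic and prime to $N$. The vertical
curves contribute nothing to \eqref{recip} for $\{f,h\}$. Indeed, all but finitely
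many fibers of $\cX$ are irreducible with generic point in $\Spec\,A$. On these the
tame symbol is a power of $h$, hence fixed by $\iota$. On the components of the
other fibers $f=1$ when $M$ is large. Therefore
\begin{equation}\label{recip2}
\sum_{Q'\neq\infty}\ord_{Q'}(h)\,\varphi_{Q'}(f)
=\sum_{Q'\neq\infty}\ord_{Q'}(f)\,\varphi_{Q'}(h).
\end{equation}
By Dirichlet's theorem each $\varphi_{Q'}$ is a combination of the valuations and
the archimedean logarithms of $K(Q')$. So the right hand side has the form
\begin{equation}\label{features}
\sum_wb_w\,w(h)+t_0\deg h+\sum_zt_z\log|h(z)|,
\end{equation}
with coefficients independent of $h$. Here $z$ runs over the roots of $N$, and $w$
runs over the finite places of the zeros of $f$ at which $x$ is integral. The other
finite places give the term $t_0\deg h$.

Take $h=x-a$ with $w_a(f)>0$, so that $f(a)\O_{L_a}=v_1\cdots v_k$. If $w(x-a)>0$,
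then $w$ is centered at some $v_i$. The maximal ideal of $A_{v_i}/f$ is generated
by $x-a$. So $w$ is the only place centered there, and $w(x-a)=1$. Thus
\eqref{features} equals $\sum_ib(v_i)+\theta(a)$, where
$\theta(a)=t_0+\sum t_z\log|a-z|$ and $b$ does not depend on $a$.

Now consider the left hand side of \eqref{recip2}. Since $L_a$ is a CM field, the
anti-invariant homomorphism $\varphi_{x=a}$ kills its units. It therefore extends
to an anti-invariant function $c_a$ on ideals. We obtain
\begin{equation}\label{key}
\sum_{i=1}^kc_a(v_i)=\sum_{i=1}^kb(v_i)+\theta(a)\qquad\text{whenever }w_a(f)>0.
\end{equation}
Note that $c_a$ is independent of $f$.

Let $\overline c(v)$ be the mean of $c_a(v)$ over the regular $a$ with
$v\in\Pi_a$. We claim that $c_a(v)=\overline c(v)$ for all such $a$ and $v$ when $M$
is large. Suppose not. Divide $c_a(v)-\overline c(v)$ by its value at a pair
$(a_0,v_0)$ where its modulus is largest. This gives a function $c$ satisfying
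\eqref{c-cond}, with $c(a_0,v_0)=1$. By \eqref{key}, the function $u$ has the form
treated in Lemma \ref{rigid-lem}. By that lemma and
Proposition \ref{sample-prop}(d), $u(a_0)=o(1)$ with $\Pr_0$-probability $1-o(1)$.
As $|u|\leq k$, we get $\E_0[u(a_0)]=o(1)$. On the other hand,
Lemma \ref{moment-lem} gives $\Pr_0(f\in\iota v)=(1+o(1))\Pr_0(f\in v)$ for
$v\in\Pi_{a_0}$ with $q_v\neq q_{v_0}$. Hence
\[
\E_0[u(a_0)]=c(a_0,v_0)+o(1)=1+o(1).
\]
This contradiction proves the claim.

Fix a large $M$ and one $f$ as in Proposition \ref{sample-prop}, applied with
$c=0$. By the claim, $\sum_i(b-\overline c)(v_i)+\theta(a)=0$ on $S$. By
Lemma \ref{rigid-lem}, $\theta-\lambda\log N$ is constant for some $\lambda\in\R$.
The functions $\log|a-z|$ with $\mathrm{Im}\,z\geq0$ are linearly independent modulo
constants. So \eqref{features} takes the form
\[
\sum_wb_w\,w(h)+t'_0\deg h+\lambda\log|\mathrm{Res}(h,N)|.
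\]
Since $f$ is a unit modulo $G$, this equals $t'_0\deg G_0$ both for $h=G_0$ and for
$h=G_0+1$. The left hand side of \eqref{recip2} is $n\,\ord_Q(G_0)\varphi_Q(\beta)$
in the first case and $0$ in the second.
\end{proof}

The next lemma goes back to Artin \cite{Ar} and Moret-Bailly \cite{MB}.

\begin{lem}\label{section-lem}
Let $\cX'$ be a regular projective model of $X$. Let $L$ be a divisor of positive
degree on $X$ and of non-negative degree on each vertical curve. Let
$T\subset\cX'$ be closed and finite over $R$. Then a multiple of $L$ is linearly
equivalent to an effective horizontal divisor disjoint from $T$.
\end{lem}
\begin{proof}
The vertical curves on which $L$ has degree $0$ form a negative definite
configuration. So there is an effective divisor $E$ with this support such that
$n_1L-E$ is ample for large $n_1$. Fix a large $n_0$. Then $H^1(nL-n_0E)=0$ for all
$n\geq n_0n_1$, because this divisor has large degree on every vertical curve. The
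residue fields are finite, so $L$ is torsion on $n_0E$. It follows that a multiple
of $L$ has no base point on $E$, and hence no base point at all.

Enlarge $T$ so that it meets every vertical curve. Its image under the morphism
defined by this multiple is finite over $R$, so it has a finite Picard group. Some
$\O(n)$ therefore has a section without zero on the image. Pull this section back.
\end{proof}

\noindent{\it Proof of Theorem \ref{sk-thm}.}
Let $z$ be in the kernel of $\div$. On a blow-up of $\cX$, we extend $\varphi$ by
zero on the exceptional curve, and we complete $z$ to a cycle by a function on that
curve. This does not change $\varphi(z)$.

By Lemma \ref{unit-lem} and the finiteness of class groups,
\[
\varphi_\Gamma(\beta)=\sum_wc_\Gamma(w)\,w(\beta)\log Nw,
\]
where $w$ runs over the finite places of $k(\Gamma)$. We call these places the
branches of $\Gamma$. For vertical $\Gamma$ we are free to add a constant to
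$c_\Gamma$. Fix a prime $\fq$ of $R$. We shall show that, after blowing up over
$\fq$ and choosing these constants, $c_\Gamma(w)$ depends only on the center of $w$,
for the branches over $\fq$ of the curves occurring in $z$. Since $\div\,z=0$, the
branches over $\fq$ then contribute $0$ to $\varphi(z)$. Only finitely many $\fq$
matter, so this proves the theorem.

For each horizontal curve $Q$ in $z$, Lemma \ref{section-lem} gives a function $f_Q$
whose divisor is horizontal and contains $Q$. Blow up over $\fq$ until the following
hold. The components $\Gamma_1,\ldots,\Gamma_r$ of the fiber are regular, with normal
crossings, and any two meet at most once. Each branch over $\fq$ of the horizontal
curves in the $\div f_Q$ avoids the nodes, and no two such branches meet the same
component.

We may subtract from every $c_\Gamma(w)$ a function of the center of $w$, since this
preserves the first identity of \eqref{recip}. So we assume that $c_{\Gamma_i}$
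vanishes away from the nodes. Let $c_{ij}$ be its value at $\Gamma_i\cap\Gamma_j$.
Write $\langle\ ,\ \rangle$ for intersection numbers weighted by $\log Nw$. For a
horizontal divisor $D$, let $D[i]$ be the sum defining $\langle D,\Gamma_i\rangle$,
with the term of each branch multiplied by $c_\Gamma(w)$.

Suppose $\div f=D+\sum a_i\Gamma_i$ and $\div h=E+\sum b_i\Gamma_i$, where $D$ and $E$
are horizontal, disjoint, and avoid the nodes. Then \eqref{recip} reads
\begin{equation}\label{recip3}
\sum_i\bigl(a_iE[i]-b_iD[i]\bigr)
+\sum_{i\neq j}c_{ij}\langle\Gamma_i,\Gamma_j\rangle(a_jb_i-a_ib_j)=0.
\end{equation}

Fix a sufficiently divisible ample divisor. Adding combinations of the $\Gamma_j$ to
it, we get divisors $L_i$ of degree $0$ on $\Gamma_j$ for all $j\ne i$. By
Lemma \ref{section-lem} there are $n>0$ and horizontal $D_i,E_i\in|nL_i|$ which are
pairwise disjoint and avoid the nodes and the horizontal curves in the $\div f_Q$.
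They meet the fiber only in $\Gamma_i$. Apply \eqref{recip3} with $\div f=D_i-E_i$
and $h$ a generator of a power of $\fq$. This gives $D_i[i]=E_i[i]$. Put
\[
t_i=E_i[i]/\langle E_i,\Gamma_i\rangle .
\]

Let $h$ run over the functions for which $E$ is a combination of the $E_i$. The
vectors $(b_i)$ then span $\Q^r$, because the kernel of the intersection form is
spanned by the whole fiber. Moreover $E[i]=t_i\langle E,\Gamma_i\rangle$. Since
principal divisors have degree $0$ on $\Gamma_i$, \eqref{recip3} becomes
\[
\sum_ib_i\bigl(D[i]-t_i\langle D,\Gamma_i\rangle\bigr)
=\sum_{i\neq j}(c_{ij}+t_i)\langle\Gamma_i,\Gamma_j\rangle(a_jb_i-a_ib_j).
\]
First let $D$ be a combination of the $D_i$. The left hand side vanishes, and the
vectors $(a_i)$ span $\Q^r$. Hence $c_{ij}+t_i=c_{ji}+t_j$ at every node, and the
right hand side is identically zero. Next take $f=f_Q$. We find that $c_Q(w)=t_i$
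for a branch $w$ of $Q$ meeting $\Gamma_i$. After adding $t_i$ to $c_{\Gamma_i}$,
all the values in question depend only on the center. \qed

\section{$p$-adic regulators and the Bloch--Kato conjecture}\label{main-sect}
\subsection{A criterion for surjectivity}
Let $X/K$ and $\cX$ be as in Theorem \ref{sk-thm}. Put
$T=H^1(X_{\overline K},\Z_p(2))$, and let $n$ run over the powers of $p$. The point
$\infty$ gives a decomposition
\begin{equation}\label{decomp}
H^2(X,\Z/n(2))=H^2(K,\Z/n(2))\oplus H^1(K,T/n)\oplus H^0(K,\Z/n(1)),
\end{equation}
on which $\iota$ acts by $1,-1,1$. The map $\reg_p$ is the limit of the middle
components of the cycle maps. We shall use Suslin's exact sequence \cite{Su}
\begin{equation}\label{suslin}
0\lra K_2(X)/n\lra H^2(X,\Z/n(2))\lra SK_1(X)[n]\lra0,
\end{equation}
where $SK_1(X)=H^1(X,\mathscr K_2)$.

Let $\Sigma$ be the set of primes of $K$ which divide $p$ or are bad for $X$. Let
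$\cX_\Sigma$ be the restriction of $\cX$ to $R_\Sigma=R[1/\Sigma]$. Let $\cG$ be the
graph whose vertices are the components and the singular points of the reduced
fibers over $\Sigma$, and whose edges are the branches at these points. The vertical
tame symbols define an $\iota$-equivariant map
\[
\partial_\Sigma:K_2(X)\lra H_1(\cG,\Z),
\]
whose kernel is $K_2(X)_\Z$. Put $\rho=\dim H_1(\cG,\Q)^-$.

\begin{lem}\label{dim-lem}
$\dim H^1(K,V)\leq g[K:\Q]+\rho$.
\end{lem}
\begin{proof}
By Weil's bounds, $H^0(K,V)=0$ and $H^1(K,V)=H^1(R_\Sigma,V)$. Tate's Euler
characteristic formula gives
\[
\dim H^1(R_\Sigma,V)=g[K:\Q]+\dim H^2(R_\Sigma,V).
\]
Let $B=H^3(\cX_\Sigma,\Z_p(2))$, a finitely generated $\Z_p$-module. The Leray
spectral sequence gives $H^2(R_\Sigma,V)=(B\ot\Q)^-$. So we must bound the dimension
of this space by $\rho$.

Kato \cite{K1} defines a complex
\[
H^3(K(X),\Z/n(2))\lra\bigoplus_{\Gamma\subset\cX}\mathrm{Br}(k(\Gamma))[n]
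\lra\bigoplus_{x\in\cX}\Z/n ,
\]
and his Hasse principle shows that the kernel of the first map is killed by $2$. An
element of $B$ has residues only on the curves over $\Sigma$. Their local invariants
form a cycle on $\cG$. This defines a map $B\to H_1(\cG,\Z_p)$. It suffices to show
that $(1-\iota)\beta$ is torsion for every $\beta$ in its kernel.

Let $\beta_n$ be the reduction of $\beta$ modulo $n$. Then $2\beta_n$ vanishes at the
generic point. By purity it comes from an element of
$\bigoplus_\Gamma k(\Gamma)^\times$ whose divisor on $\cX_\Sigma$ is divisible by $n$.
The group $CH_0(\cX_\Sigma)$ is finite (\cite{B}, \cite{KS}), say of order $c$. Hence
$2c\beta_n$ comes from $SK_1(\cX_\Sigma)$.

There is an exact sequence
\[
SK_1(\cX)\lra SK_1(\cX_\Sigma)\lra\bigoplus_{\fq\in\Sigma}CH_0(\cX_\fq).
\]
Each $CH_0(\cX_\fq)\ot\Q$ is $\Q$ with trivial action of $\iota$. By
Theorem \ref{sk-thm}, $(1-\iota)SK_1(\cX_\Sigma)$ is therefore torsion. Its image in
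$B$ is killed by the order $c'$ of the torsion subgroup of $B$. So
$2cc'(1-\iota)\beta_n=0$ for every $n$.
\end{proof}

\begin{prop}\label{crit-prop}
Suppose that $r=g[K:\Q]$ elements $\xi_1,\ldots,\xi_r\in K_2(X)_\Z$ have linearly
independent images under $\reg_p$. Then the following hold.
\begin{enumerate}
\item $\reg_p$ is surjective.
\item The $\reg_p(\xi_i)$ form a basis of $\reg_p(K_2(X)_\Z\ot\Q_p)$.
\item $SK_1(X)$ has no subgroup isomorphic to $\Q_p/\Z_p$.
\end{enumerate}
\end{prop}
\begin{proof}
Since $\reg_p((1-\iota)\xi)=2\,\reg_p(\xi)$, we may work with anti-invariant
elements. Divisors of degree $0$ on a smooth proper curve over a finite field are
torsion. So a multiple of each anti-invariant cycle on $\cG$ is represented by a
vertical element in the kernel of $\div$. By Theorem \ref{sk-thm}, a further
multiple is a boundary. Hence there are anti-invariant
$\eta_1,\ldots,\eta_\rho\in K_2(X)$ whose images under $\partial_\Sigma$ are
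independent.

Suppose that a $\Z_p$-linear combination of anti-invariant elements is killed by
$\reg_p$. By \eqref{decomp} and \eqref{suslin}, a fixed non-zero multiple of it
vanishes in $K_2(X)/n$ for all $n$. It is therefore killed by $\partial_\Sigma$. It
follows that the $r+\rho$ classes $\reg_p(\xi_i)$, $\reg_p(\eta_j)$ are independent.
By Lemma \ref{dim-lem} they form a basis of $H^1(K,V)$. The same argument shows that
the regulator of an integral element involves no $\eta_j$. This proves (1) and (2).

Now pass to the direct limit in \eqref{decomp} and \eqref{suslin}. The group
$H^2(K,\Q_p/\Z_p(2))=K_2(K)\ot\Q_p/\Z_p$ is zero, and $H^0(K,\Q_p/\Z_p(1))$ is finite.
The maximal divisible subgroup of $H^1(K,V/T)$ is the image of $H^1(K,V)$ \cite{T}.
By (1), $K_2(X)\ot\Q_p/\Z_p$ is thus the maximal divisible subgroup of
$H^2(X,\Q_p/\Z_p(2))$. The quotient has no non-zero divisible subgroup, which is (3).
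\end{proof}

\subsection{Main Theorem}
\begin{thm}\label{main-thm}
Let $\pi:\cY\to U$ and $\xi_1,\ldots,\xi_r$ be admissible in the sense of
\S\ref{defn}, with fibers of genus $g$. Let $p$ be a prime. Consider the closed
points $t\in U$ such that $\Q(t)$ is totally real, $g[\Q(t):\Q]=r$, and the $\xi_i$
are integral on $X_t=\pi^{-1}(t)$. For all but finitely many of them, the assertions
{\rm(1)--(3)} of Proposition \ref{crit-prop} hold for $X_t/\Q(t)$.
\end{thm}
\begin{proof}
Let $\mathscr V=R^1\pi_*\Q_p(2)$, with stalk $V$. Let $[\xi_i]\in H^1(U,\mathscr V)$ be
the anti-invariant part of the \'etale class of $\xi_i$. Its restriction to $t$ is
$\reg_p(\xi_i|_{X_t})$.

The $[\xi_i]$ are linearly independent. Otherwise the comparison theorem would give a
rational relation among the anti-invariant parts of the Betti classes. These classes
are represented by the logarithmic forms $\dlog\,\xi_i$, which are anti-invariant
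like every regular $2$-form on $\cY$. Log forms inject into cohomology \cite{D}, so
this contradicts admissibility.

The $[\xi_i]$ define an extension of $\Q_p^r$ by $\mathscr V$. Let $H$ be the image of
$\pi_1(U)$ in its stalk, and let $\mathfrak h$ be the Lie algebra of the image of
$\pi_1(U_{\overline\Q})$. The image $\mathfrak s$ of $\mathfrak h$ in
$\mathfrak{gl}(V)$ is semisimple \cite[4.2]{D}. By admissibility $V$ has no trivial
constituent as an $\mathfrak s$-module. The kernel of $\mathfrak h\to\mathfrak s$ is
an $\mathfrak s$-submodule of $V^r$. Therefore
$\mathfrak h=[\mathfrak h,\mathfrak h]$.

The theorem of Cadoret and Tamagawa \cite[Theorem 1.1]{CT} applies to a $p$-adic
representation of the fundamental group of a curve over a number field whose
geometric image has a perfect Lie algebra. It states that, for all but finitely many
closed points $t$ of bounded degree, the image $H_t$ of the Galois group of $\Q(t)$ is
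open in $H$.

Take such a point. The classes $[\xi_i]$ come from $H^1(H,V)$. The restriction to the
open subgroup $H_t$ is injective, and so is the inflation from $H_t$ to the Galois
group. Hence the $\reg_p(\xi_i|_{X_t})$ are independent, and
Proposition \ref{crit-prop} applies.
\end{proof}

Theorem \ref{intro-thm} follows. For (1) use Lemma \ref{ex1-lem}, with $r=g$ and
$\Q(t)=\Q$. For (2) use Lemma \ref{ex2-lem}, with $g=1$ and $r=2$.

\begin{prob}
Show that the finite set of exceptions in Theorem \ref{main-thm} can be chosen
independently of $p$.
\end{prob}

\end{document}
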